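# Analytic surgery of the zeta function without invertibility assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirsten and Loya determined the zeta function of a Laplace-type operator on a manifold with a long cylinder, up to an exponentially small error. They assumed that the cross-sectional operator and the limit operators are invertible. We remove both assumptions and keep an exponentially small error, with the optimal exponent, on the whole complex plane. Two new terms appear, one from the scattering matrix and one from exponentially small eigenvalues, and we expand both completely. We also show that the zeta determinant is a convergent series of exponentials in the length, with polynomial coefficients.

## 1. Introduction

### 1.1 Setting

Let $X$ be a compact Riemannian manifold of dimension at least 2, possibly disconnected, with $\partial X=\Sigma\sqcup\Sigma_0$ and $\Sigma\ne\emptyset$. Let $\Delta$ be a formally self-adjoint Laplace-type operator on a Hermitian bundle over $X$. We impose Dirichlet conditions on $\Sigma_0$, which may be empty. Near $\Sigma$ all structures are products, and
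$$\Delta=-\partial_x^2+\Delta_\Sigma,\qquad \Delta_\Sigma\ge0 .$$
We assume nothing else. In particular, $\Delta$ need not be nonnegative.

Put $X_r=X\cup([0,r]\times\Sigma)$. At $x=r$, each component of $\Sigma$ carries the Dirichlet condition, carries the Neumann condition, or is glued to an identical component. Let $\sigma$ be the involution of $L^2(\Sigma)$ that is, respectively, $-1$, $+1$, or the swap. The condition at $x=r$ is then $\sigma u=u$, $\sigma\partial_xu=-\partial_xu$. Call the resulting operator $\Delta_r$, and let $\Delta_\infty$ be the operator on $X_\infty=X\cup([0,\infty)\times\Sigma)$.

The two situations of Kirsten and Loya [KL] are:

- the *boundary case*, $X=M_0$, $\Sigma=Y$, $\sigma=-1$;
- the *closed case*, $X=M_1\sqcup M_2$, $\Sigma=Y\sqcup Y$, with $\sigma$ the swap.

Zeta functions omit zero eigenvalues, and $\lambda^{-s}$ is defined by $-\pi/2<\arg\lambda<3\pi/2$. Put $\det\Delta_r=e^{-\zeta'(\Delta_r,0)}$ and
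$$\xi(s)=\frac{\Gamma(s-\frac12)}{2\sqrt\pi\,\Gamma(s)}\,\zeta(\Delta_\Sigma,s-\tfrac12),\qquad \zeta_\sigma(s)=\operatorname{Tr}(\sigma\Delta_\Sigma^{-s}).$$

If $\theta(t)$ has expansions in powers of $t$ at $0$ and at $\infty$, let
$$\mathcal M[\theta](s)=\frac1{\Gamma(s)}\Big(\int_0^1+\int_1^\infty\Big)t^{s-1}\theta(t)\,dt,$$
with each integral continued meromorphically. Pure powers of $t$ have transform zero. As in [Me, Mü2], the $b$-heat trace and $b$-zeta function of $\Delta_\infty$ are
$${}^b\theta(t)=\lim_{y\to\infty}\Big(\int_{X_y}\operatorname{tr}e^{-t\Delta_\infty}(p,p)\,dp-\frac{y}{\sqrt{4\pi t}}\operatorname{Tr}e^{-t\Delta_\Sigma}\Big),$$
$${}^b\zeta(s)=\mathcal M\Big[{}^b\theta-\sum_{\lambda<0}e^{-t\lambda}\Big](s)+\sum_{\lambda<0}\lambda^{-s}.$$
The sums run over the negative eigenvalues of $\Delta_\infty$. Section 3 shows that these definitions make sense.

### 1.2 Previous results

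Kirsten and Loya [KL, Theorems 1.1 and 1.3] assume $\ker\Delta_\Sigma=0$ and $\ker\Delta_\infty=0$. In the two cases above they prove
$$\zeta(\Delta_r,s)=r\xi(s)+{}^b\zeta(s)+\tfrac14\zeta_\sigma(s)+O(e^{-cr})\tag{1.1}$$
for some $c>0$, locally uniformly in $s\in\mathbb C$. They leave the non-invertible case open.

More is known for determinants.

- Lee [L] and Müller–Müller [MM] treat the invertible case. In addition, [MM] gives the leading asymptotics of $\det\Delta_r$ for Bochner Laplacians.
- Park–Wojciechowski [PW] find the limit in the adiabatic decomposition formula when $\ker\Delta_\Sigma\neq0$. They assume that there are no exponentially small eigenvalues, noting that no analysis was known to deal with them.
- Puchol–Zhang–Zhu [PZZ] treat the torsion combination of Hodge Laplacians, with error $O(r^{-1+\varepsilon})$.

Hassell–Mazzeo–Melrose [HMM] and Hassell [H] describe resolvents, heat kernels and zeta functions of Dirac and Hodge Laplacians under a related degeneration. Their expansions are in the reciprocal of the neck length. They allow non-product necks, which we do not treat.

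The low eigenvalues are known up to additive exponentially small errors through the work of Grieser [G] on the scalar Laplacian; see [CLM, Mü1] for Dirac operators. Such estimates do not control $\lambda^{-s}$ or $\log|\lambda|$ when $\lambda$ is itself exponentially small. Leading tunnelling terms for isolated eigenvalues of waveguides are computed in [B].

### 1.3 Results

Choose an orthonormal basis $e_i$ of $L^2(\Sigma)$ with $\Delta_\Sigma e_i=\nu_i^2e_i$ and $\sigma e_i=\sigma_ie_i$, where
$$0=\nu_1=\dots=\nu_h<\nu:=\nu_{h+1}\le\nu_{h+2}\le\cdots.$$
Let $V=\ker\Delta_\Sigma$, let $P$ be the orthogonal projection onto $V$, and let $V_\pm$ be the $\pm1$ eigenspaces of $\sigma$ in $V$. Let $\mathcal L\subset V$ be the space of limits at infinity of bounded solutions of $\Delta u=0$ on $X_\infty$. Put
$$m_0=\dim\ker_{L^2}\Delta_\infty,\qquad m=m_0+\dim(\mathcal L\cap V_+).$$

Let $S_V(k)\in\operatorname{End}V$ be the scattering matrix. For large $k>0$ and $v\in V$, it is determined by the solution of $(\Delta+k^2)u=0$ on $X_\infty$ of the form $e^{kx}v+e^{-kx}S_V(k)v+(\text{decaying modes in }V^\perp)$. It continues meromorphically to $\operatorname{Re}k>0$ and holomorphically to $k=0$, where it equals $+1$ on $\mathcal L$ and $-1$ on $\mathcal L^\perp$ (Section 2). Put
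$$U(k)=\sigma S_V(k),\qquad f_r(k)=\det\nolimits_V\big(1-e^{-2rk}U(k)\big).$$

Let $\omega=e^{i\pi/4}$. Suppose $g$ is meromorphic at $0$, is holomorphic and nonzero along the ray $\omega\mathbb R_{>0}$, and $g'/g$ decays exponentially on that ray. Define
$$\mathcal Z[g](s)=\frac{\sin\pi s}{\pi}\int_0^{\omega\infty}k^{-2s}\,\frac{g'(k)}{g(k)}\,dk,\qquad \operatorname{Re}s<0 .$$
Expanding $g'/g$ at $0$ continues this function to $\mathbb C$, with at most simple poles at $\frac12,\frac32,\dots$.

**Theorem A (zeta function).** *There is $\eta>0$ such that, for all large $r$, the operator $\Delta_r$ has exactly $m$ eigenvalues $\lambda_1(r)\le\dots\le\lambda_m(r)$ in $[-\eta^2/r^2,\eta^2/r^2]$. As meromorphic functions on $\mathbb C$,*
$$\zeta(\Delta_r,s)=r\xi(s)+{}^b\zeta(s)+\tfrac14\zeta_\sigma(s)+\mathcal Z[f_r](s)+\sum_{\lambda_j(r)\ne0}\lambda_j(r)^{-s}+R(r,s).\tag{1.2}$$
*The remainder $R$ is entire in $s$, and is $O(e^{-\delta r})$ for every $\delta<2\nu$, locally uniformly in $s$.*

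*For every $N\ge1$,*
$$\mathcal Z[f_r](s)=\sum_{j<N}c_j(s)\,(2r)^{2s-j}+O(r^{2\operatorname{Re}s-N}).\tag{1.3}$$
*This remainder is holomorphic in $\operatorname{Re}s<N/2$, and the estimate is locally uniform there. If $\tau_j(n)$ is the coefficient of $k^j$ in $\operatorname{tr}U(k)^n$, then $c_j$ is the meromorphic continuation from $\operatorname{Re}s<0$ of*
$$c_j(s)=-\frac{2s\sin\pi s}{\pi}\,\Gamma(j-2s)\sum_{n\ge1}\tau_j(n)\,n^{2s-j-1}.\tag{1.4}$$
*In particular $c_0(s)=(2\pi)^{-2s}\sum_{l=1}^h\zeta_H(2s,\beta_l)$, where $\zeta_H$ is the Hurwitz zeta function and $e^{2\pi i\beta_l}$, $0<\beta_l\le1$, are the eigenvalues of $U(0)$.*

For $\operatorname{Re}s>0$ the terms $\lambda_j^{-s}$ are exponentially large. The next theorem expands them to every exponential order.

**Theorem B (small eigenvalues).** *The dimension of $\ker\Delta_r$ is constant for large $r$. Each $\lambda_j(r)$ either vanishes for all large $r$ or has a nonzero expansion*
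$$\lambda_j(r)\sim\sum_{n\ge0}b_{j,n}(r)\,e^{-\alpha_{j,n}r},\qquad 2\nu\le\alpha_{j,0}<\alpha_{j,1}<\cdots.$$
*The $b_{j,n}$ are nonzero real algebraic functions. The exponents are rational linear combinations of the $\nu_i$, and tend to infinity if there are infinitely many. For every $B$, the terms with $\alpha_{j,n}\le B$ give $\lambda_j(r)$ up to $O(e^{-Br})$.*

Thus each nonzero $\lambda_j$ is asymptotic to $c\,r^pe^{-\alpha r}$ with $c\ne0$ and $p\in\mathbb Q$. It cannot change sign for large $r$, and it cannot decay faster than every exponential.

For a finite set $I$ of indices put $\nu_I=\sum_{i\in I}\nu_i$, and let $\Lambda$ be the discrete set of all numbers $2\nu_I$. Let $W=\ker(1-U(0))$, with orthogonal projection $P_W$, and define
$$\mathsf D=e^{-{}^b\zeta'(0)-\zeta_\sigma'(0)/4},\qquad \varpi(r)=\det\nolimits_{W^\perp}(1-U(0))\;\det\nolimits_W\big(2r-P_WU'(0)\big).$$

**Theorem C (determinant).** *There are polynomials $p_\alpha$, not all zero, such that for all large $r$*
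$$\det\Delta_r=\mathsf D\,e^{-r\xi'(0)}\sum_{\alpha\in\Lambda}p_\alpha(r)\,e^{-\alpha r}.\tag{1.5}$$
*The series converges absolutely and is also an asymptotic expansion. Hence $\det\Delta_r\sim c\,r^de^{-(\xi'(0)+\alpha)r}$ for some $c\neq0$, some integer $d\ge0$ and some $\alpha\in\Lambda$. Moreover, for every $\delta<2\nu$,*
$$\det\Delta_r=\mathsf D\,e^{-r\xi'(0)}\,\varpi(r)\prod_{\lambda_j\ne0}\lambda_j(r)\cdot\big(1+O(e^{-\delta r})\big).\tag{1.6}$$

**Corollary D.** *For $\operatorname{Re}s<0$, the limit formula $\zeta(\Delta_r,s)-r\xi(s)\to{}^b\zeta(s)+\frac14\zeta_\sigma(s)$ always holds. Formula (1.1) holds on all of $\mathbb C$ if and only if $V=0$ and $\dim\ker\Delta_r=m_0$ for large $r$.*

Subtracting (1.2) for $\sigma=-1$ from (1.2) for the swap cancels $r\xi+{}^b\zeta$. This also removes the hypotheses from the decomposition formula [KL, Theorem 1.5].

The number $m$ and the secular function $f_r$ appear in [G] for the scalar Laplacian. What is new is (1.2)–(1.4), Theorem B, and Theorem C for arbitrary Laplace-type operators. The reduction to the boundary in Sections 2–3 follows the ideas of [BFK, C, KL], and Proposition 4 is analogous to the obstacle trace formula of [HSW]. The main further step is to expand the resulting Fredholm determinant in principal minors on a contour that passes at distance $\eta/r$ from the threshold $k=0$.

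## 2. A Fredholm determinant

### 2.1 The reflection operator

Let $\mathcal H=\{u\in H^1(X):u|_{\Sigma_0}=0\}$, and let $\gamma:\mathcal H\to H^{1/2}(\Sigma)$ be the trace map. We norm $H^{1/2}(\Sigma)$ so that the $e_i$ are orthogonal. Round brackets denote $L^2$ pairings, and angle brackets the inner product of $\mathcal H$. Write $\Delta=\nabla^*\nabla+\mathcal V$, and let $\mathfrak q_X$ and $\mathfrak q_r$ be the forms $(\nabla u,\nabla v)+(\mathcal Vu,v)$ on $X$ and $X_r$.

On $\Omega=\mathbb C\setminus\{iy:y\in\mathbb R,\ |y|\ge\nu\}$ define $A(k)e_i=a_i(k)e_i$. Here $a_i=k$ for $i\le h$, and $a_i$ is the principal root $\sqrt{\nu_i^2+k^2}$ for $i>h$. Then
$$|a_i-\nu_i|\le|k|^2/\nu_i\quad(i>h),\qquad \operatorname{Re}a_i\ge c(\nu_i+|k|)\quad\text{on }\mathcal S:=\{|\arg k|\le2\pi/5\}.\tag{2.1}$$
Define $L(k)$ on $\mathcal H$ by
$$\langle L(k)u,v\rangle=\mathfrak q_X(u,v)+k^2(u,v)+(A(k)\gamma u,\gamma v).$$

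The operator $L(0)$ is coercive plus compact, and $L(k)-L(0)$ is compact by (2.1). So $L$ is a holomorphic family of Fredholm operators of index zero, and $L(k)^*=L(\bar k)$.

For $k\in\mathcal S$ with argument $\phi$, the argument of $a_i$ lies between $0$ and $\phi$. Hence
$$\operatorname{Re}\,e^{-i\phi}\langle L(k)u,u\rangle\ge\cos\phi\,\big(\mathfrak q_X(u,u)+|k|^2(u,u)\big).$$
Thus $L(k)^{-1}$ exists and is uniformly bounded for large $k\in\mathcal S$. By the analytic Fredholm theorem it is meromorphic on $\Omega$. Define
$$S(k)=2\gamma L(k)^{-1}\gamma^*A(k)-1\quad\text{on }H^{1/2}(\Sigma).$$
Its norm is $O(|k|)$ for large $k\in\mathcal S$.

For $v\in V$, the section $u=2L^{-1}\gamma^*Av$ solves $(\Delta+k^2)u=0$ in $X$, with $\partial_xu+A\gamma u=2Av$ on $\Sigma$. It therefore continues to the cylinder as $e^{xA}v+e^{-xA}Sv$. This shows that $S_V=PS|_V$.

Near $k=0$,
$$L(k)=L(0)+k\gamma^*P\gamma+k^2L_2+O(k^4),\qquad L(k)-L(-k)=2k\gamma^*P\gamma,\tag{2.2}$$
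where $\langle L_2u,u\rangle\ge(u,u)$. Put $K=\ker L(0)$ and $K_0=K\cap\ker P\gamma$. Extension by $e^{-xA(0)}\gamma u$ identifies $K$ with the bounded solutions on $X_\infty$. So $\dim K_0=m_0$ and $P\gamma K=\mathcal L$.

The following lemma is standard [Mü1, G]; we include a proof in the present generality.

**Lemma 1.** *$S_V$ is holomorphic at $0$, and $S_V(k)S_V(-k)=1$ near $0$. The operator $\frac12(S_V(0)+1)$ is the orthogonal projection onto $\mathcal L$.*

*Proof.* Put $G(k)=P\gamma L(k)^{-1}\gamma^*|_V$, so that $S_V=2kG-1$. By (2.2), $G(k)-G(-k)=-2kG(k)G(-k)$, which gives the functional equation. Since $S_V(k)^*=S_V(\bar k)$, the matrix $S_V$ is unitary for small imaginary $k\ne0$. It therefore has no pole at $0$.

For $v\in V$ put $u_k=kL(k)^{-1}\gamma^*v$, so that $P\gamma u_k=\frac12(S_V(k)+1)v$. Pairing $L(k)u_k=k\gamma^*v$ with $u\in K$ gives
$$(P\gamma u_k-v,\gamma u)+k\langle u_k,L_2u\rangle=O(|k|^3\|u_k\|).$$
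Suppose $u_k$ has a pole at $0$. Its leading coefficient $u$ lies in $K_0$, and the last equation gives $\langle u,L_2u\rangle=0$, a contradiction. So $u_k$ is holomorphic and $u_0\in K$. At $k=0$ we obtain $P\gamma u_0\in\mathcal L$ and $P\gamma u_0-v\perp\mathcal L$. ∎

### 2.2 The finite cylinder

For $0<r\le\infty$, let $D_r$ be the operator on the cylinder of length $r$, with the Dirichlet condition at $x=0$ and, if $r<\infty$, the $\sigma$-condition at $x=r$. Then $D_r\ge(\pi/2r)^2$.

For $-z\notin\operatorname{spec}D_r$, let $J_r(z)u$ extend $u\in\mathcal H$ by the $L^2$ solution of $(\Delta+z)w=0$ on the cylinder that equals $\gamma u$ at $x=0$ and satisfies the same condition at $x=r$. Extending by zero, we regard $J_r(z)$ as a map $\mathcal H\to L^2(X_\infty)$. Resolvents and heat operators are also extended by zero. Define
$$\langle L_r(z)u,v\rangle=(\mathfrak q_r+z)(J_r(z)u,\tilde v),$$
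where $\tilde v$ is any extension of $v$ in the form domain of $\Delta_r$. The choice of extension does not matter.

By construction $J_r(z)$ maps $\ker L_r(z)$ bijectively onto $\ker(\Delta_r+z)$. Moreover
$$L_r'(z)=J_r(\bar z)^*J_r(z),\qquad(\Delta_r+z)^{-1}-(D_r+z)^{-1}=J_r(z)L_r(z)^{-1}J_r(\bar z)^*,\tag{2.3}$$
the second identity holding whenever $L_r(z)$ is invertible. For the first, evaluate the forms for $z$ and $z'$ on the pair $J_r(z)u$, $J_r(\bar z')v$, subtract, and let $z'\to z$. For the second, test against the form domain of $D_r$ and the range of $J_r(\bar z)$, which together span the form domain of $\Delta_r$.

Put $T(k)=\sigma e^{-2rA(k)}$. It is trace class by Weyl's law. For $\operatorname{Re}k>0$, on the respective cylinders,
$$J_\infty(k^2)u=e^{-xA}\gamma u,\qquad J_r(k^2)u=\big(e^{-xA}+\sigma e^{-(2r-x)A}\big)(1+T)^{-1}\gamma u.\tag{2.4}$$
Consequently
$$L_\infty(k^2)=L(k),\qquad L_r(k^2)=L(k)-2\gamma^*AT(1+T)^{-1}\gamma .\tag{2.5}$$
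The second identity continues meromorphically to $\Omega$.

Since $\operatorname{Im}\langle L_r(z)u,u\rangle=\operatorname{Im}z\,\|J_r(z)u\|^2$, the operator $L_r(z)$ is invertible for nonreal $z$ and all $r\le\infty$. Also, $L(k)^{-1}$ has only finitely many poles with $k>0$. So the negative spectrum of $\Delta_\infty$ consists of finitely many eigenvalues of finite multiplicity.

Define
$$F_r(k)=\det\big(1-T(k)S(k)\big).$$
By (2.5) and cyclicity of the Fredholm determinant,
$$\det\big(L(k)^{-1}L_r(k^2)\big)=\det\big(1-(S+1)T(1+T)^{-1}\big)=\frac{F_r(k)}{\det(1+T(k))}.\tag{2.6}$$
Thus $F_r$ is meromorphic on $\Omega$, and its zeros and poles in $\operatorname{Re}k>0$ are real. By (2.1), $F_r-1$ decays exponentially as $k\to\infty$ in $\mathcal S$.

**Lemma 2.** *Near $k=0$,*
$$\frac{F_r(k)}{F_r(-k)}=\frac{f_r(k)}{f_r(-k)}=\det\nolimits_V\big(-e^{-2rk}U(k)\big).$$

*Proof.* The formula for $f_r$ follows from Lemma 1 and $\sigma^2=1$. By (2.2), $\det(L(k)^{-1}L(-k))=\det_V(-S_V(k))$. Also $\det(1+T(k))/\det(1+T(-k))=\det_V(\sigma e^{-2rk})$. Now use (2.6). ∎

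**Lemma 3.** *For $k_0>0$,*
$$\operatorname{ord}_{k_0}F_r=\dim\ker(\Delta_r+k_0^2)-\dim\ker(\Delta_\infty+k_0^2).$$
*There is $\kappa>0$, independent of $r$, such that $\operatorname{ord}_{k_0}F_r=\dim\ker(\Delta_r+k_0^2)$ for $0<|k_0|<\min(\kappa,\pi/2r)$. Finally, for every $r>0$,*
$$\operatorname{ord}_0F_r=2\dim\ker\Delta_r-2m_0-\dim\mathcal L+\dim V_-.\tag{2.7}$$

*Proof.* Choose $\kappa<\nu$ so that $L(k)$ is invertible for $0<|k|<\kappa$.

Let $H(k)$ be a holomorphic Fredholm family with $H(k_0)$ self-adjoint or invertible. Let $\Pi$ be the orthogonal projection onto $\ker H(k_0)$, and put $E=H(k)-H(k_0)$. The resolvent identity gives
$$\det\big((H+\Pi)^{-1}H\big)=\det\nolimits_{\operatorname{ran}\Pi}\big(\Pi E\Pi-\Pi E(H+\Pi)^{-1}E\Pi\big).\tag{2.8}$$
Call the order of this function at $k_0$ the number $n(H)$. Let $\Pi$ and $\Pi_r$ be the projections for $L(k)$ and $L_r(k^2)$. In the factorization
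$$L^{-1}L_r=\big[L^{-1}(L+\Pi)\big]\big[(L+\Pi)^{-1}(L_r+\Pi_r)\big]\big[(L_r+\Pi_r)^{-1}L_r\big],$$
the middle factor is invertible. So the left side of (2.6) has order $n(L_r)-n(L)$.

For $H(k)=L_r(k^2)$ with $k_0^2$ real, the matrix in (2.8) is
$$(k^2-k_0^2)\,\Pi_r L_r'(k_0^2)\Pi_r+O(|k^2-k_0^2|^2).$$
Its leading coefficient is positive definite by (2.3). Hence $n(L_r)=\dim\ker(\Delta_r+k_0^2)$ if $k_0\ne0$, and twice this if $k_0=0$. For nonreal $k_0^2$ both numbers vanish. The same argument applies to $L(k)=L_\infty(k^2)$ at $k_0>0$.

For $H=L$ at $0$, split $K=K_0\oplus(K\ominus K_0)$. By (2.2) the matrix is
$$\begin{pmatrix}k^2B_0+O(k^3)&O(k^2)\\O(k^2)&kB_1+O(k^2)\end{pmatrix},\qquad B_0,B_1>0.$$
Hence $n(L)=2m_0+\dim\mathcal L$.

Finally, $\det(1+T)$ vanishes to order $\dim V_-$ at $0$ and is nonzero at the other points considered. ∎

## 3. An exact formula

**Proposition 4.** *For every $r>0$,*
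$$\zeta(\Delta_r,s)=r\xi(s)+{}^b\zeta(s)+\tfrac14\zeta_\sigma(s)+\mathcal Z[F_r](s).$$

*Proof.* Choose $c>0$ so that neither $\Delta_r$ nor $\Delta_\infty$ has spectrum in $[-c^2,0)$. Let $\mathcal C_c$ consist of the rays $\arg k=\pm\pi/3$, $|k|\ge c$, joined by the arc through $c$ and oriented upward.

*Step 1: resolvents.* On $\mathcal C_c$, the differences $J_r-J_\infty$ and $L_r-L_\infty$ are trace class, with bounded trace norms. Indeed, by (2.4) and (2.5) the contribution of $e_i$ to either has rank one and norm $O(e^{-r\operatorname{Re}a_i})$.

Let $\mathcal R_r(z)$ denote the resolvent difference in (2.3). Telescoping shows that $\mathcal R_r-\mathcal R_\infty$ is trace class. Cyclicity of the trace, applied to each telescoped term, gives
$$\operatorname{Tr}(\mathcal R_r-\mathcal R_\infty)=\operatorname{Tr}\big(L_r^{-1}L_r'-L_\infty^{-1}L_\infty'\big)=\partial_z\log\det(L_\infty^{-1}L_r).$$
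Integrate against $e^{tz}dz/2\pi i$, with $z=k^2$ and $k\in\mathcal C_c$. Write a subscript $+$ for removal of the negative eigenspaces. We find that $(e^{-t\Delta_\infty})_+-e^{-tD_\infty}$ is trace class, and
$$\operatorname{Tr}(e^{-t\Delta_r})_+-\operatorname{Tr}e^{-tD_r}-\operatorname{Tr}\big((e^{-t\Delta_\infty})_+-e^{-tD_\infty}\big)=\frac1{2\pi i}\int_{\mathcal C_c}e^{tk^2}\,d\log\frac{F_r}{\det(1+T)}.$$

*Step 2: the cylinders.* The method of images on the half-line shows that the third trace equals ${}^b\theta_+(t)+\frac14\operatorname{Tr}e^{-t\Delta_\Sigma}$. On an interval it gives
$$\operatorname{Tr}e^{-tD_r}=\sum_ie^{-t\nu_i^2}\Big(\frac r{\sqrt{4\pi t}}+\frac{\sigma_i-1}4+\frac r{\sqrt{\pi t}}\sum_{n\ge1}(-\sigma_i)^ne^{-n^2r^2/t}\Big).$$
For each $i$, the part containing the sum over $n$ has Laplace transform
$$\frac r{a_i}\sum_{n\ge1}(-\sigma_i)^ne^{-2nra_i}=\partial_z\log(1+\sigma_ie^{-2ra_i}).$$
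These terms cancel the contribution of $\det(1+T)$. Therefore
$$\operatorname{Tr}(e^{-t\Delta_r})_+=\frac{r\operatorname{Tr}e^{-t\Delta_\Sigma}}{\sqrt{4\pi t}}+{}^b\theta_+(t)+\tfrac14\operatorname{Tr}(\sigma e^{-t\Delta_\Sigma})+\Theta(t),\tag{3.1}$$
where $\Theta(t)=\frac1{2\pi i}\int_{\mathcal C_c}e^{tk^2}\,d\log F_r$.

*Step 3: the Mellin transform.* The function $\Theta$ is smooth up to $t=0$. In the integral for $\Theta'$ we may let $c\to0$, because $F_r'/F_r$ has at most a simple pole at $0$. Watson's lemma then shows that $\Theta$ has an expansion in the powers $t^{-j/2}$, $j\ge0$, at infinity. By (3.1), ${}^b\theta_+$ has the expansions needed to define ${}^b\zeta$.

For $-1<\operatorname{Re}s<0$, integration by parts and Fubini's theorem give
$$\mathcal M[\Theta](s)=-\frac1{\Gamma(s+1)}\int_0^\infty t^s\Theta'(t)\,dt=\frac1{2\pi i}\int_{\mathcal C_0}(-k^2)^{-s}\,d\log F_r .$$
Here $(-k^2)^{-s}=e^{\pm i\pi s}k^{-2s}$ on the upper and lower ray, respectively. Rotating both rays to $\omega\mathbb R_{>0}$ yields
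$$\mathcal M[\Theta](s)=\mathcal Z[F_r](s)-e^{-i\pi s}\sum_{k_0>0}k_0^{-2s}\operatorname{ord}_{k_0}F_r.$$
By Lemma 3, the last sum accounts exactly for the negative eigenvalues of $\Delta_r$ and $\Delta_\infty$. Applying $\mathcal M$ to (3.1) proves the proposition. ∎

## 4. Proof of Theorem A

### 4.1 The finite-dimensional determinant

Put $q=\dim W$ and
$$\varphi_\epsilon(w)=\det\nolimits_V\big(1-e^{-2w}U(\epsilon w)\big),\qquad\text{so that}\quad f_r(k)=\varphi_{1/r}(rk).$$
Since $U(0)$ is unitary, $\varphi_0$ vanishes to order exactly $q$ at $0$. Fix $\eta\in(0,1]$ so that it has no other zero in $|w|\le\eta$.

For every $\epsilon$, the matrix at $w=0$ has a $q$-dimensional kernel, so $w^q$ divides $\varphi_\epsilon$. Hence, for some $\epsilon_0>0$,
$$w^{-q}\varphi_\epsilon(w)\ \text{ is jointly holomorphic and nonzero for }|\epsilon|\le\epsilon_0,\ |w|\le\eta.\tag{4.1}$$
We have $\|U(k)\|\le1+C|k|$ near $0$ and on the whole ray $\omega\mathbb R_{>0}$. After decreasing $\epsilon_0$, this gives
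$$\|e^{-2w}U(\epsilon w)\|\le e^{-|w|}\qquad(w\in\omega\mathbb R_{>0},\ 0\le\epsilon\le\epsilon_0).\tag{4.2}$$
It follows that, for large $r$, we have $|f_r|\ge c>0$ on
$$\mathcal K_r=\{|k|=\eta/r\}\cup\omega[\eta/r,\infty).$$

### 4.2 Expansion in minors

For a finite index set $I$ put
$$a_I=\sum_{i\in I}a_i,\qquad M_I(k)=(-1)^{|I|}\det\big((\sigma S(k))_{ij}\big)_{i,j\in I}.$$
Then $|M_I|\le\|S\|^{|I|}$. Computing the traces of the exterior powers of $TS$ in the basis $e_i$ gives
$$F_r(k)=\sum_IM_I(k)\,e^{-2ra_I(k)}.\tag{4.3}$$
The series is dominated by $\prod_i(1+\|S\|e^{-2r\operatorname{Re}a_i})<\infty$. The terms with $\nu_I=0$ add up to $f_r$.

**Lemma 5.** *If $0<\delta<2B$, there are $C,c>0$ such that, for large $r$ and $k\in\mathcal K_r$,*
$$\sum_{\nu_I\ge B}|M_Ie^{-2ra_I}|\le Ce^{-\delta r-c|k|}.$$

*Proof.* The family $S$ is meromorphic at $0$ and has no poles on the open ray. So $\|S(k)\|\le Cr^p(1+|k|)$ on $\mathcal K_r$ for some $p\ge0$.

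On the ray, $k^2$ is imaginary, so $\operatorname{Re}a_i\ge\max(\nu_i,|k|/\sqrt2)$. On the circle, $|a_i-\nu_i|\le|k|\le1/r$. Thus on all of $\mathcal K_r$, for $0<\varepsilon<1$,
$$\operatorname{Re}a_i\ge\max(\nu_i,|k|/2)-\tfrac2r\ge(1-\varepsilon)\nu_i+\tfrac\varepsilon2\nu_i+\tfrac\varepsilon4|k|-\tfrac2r.$$
For $r\ge1$ this implies
$$\|S\|\,|e^{-2ra_i}|\le e^{-2(1-\varepsilon)r\nu_i}\cdot C_\varepsilon r^pe^{-\varepsilon r\nu_i}e^{-\varepsilon|k|/4}.$$
The sum in the lemma is therefore at most
$$e^{-2(1-\varepsilon)Br-\varepsilon|k|/4}\prod_i\big(1+C_\varepsilon r^pe^{-\varepsilon r\nu_i}\big).$$
By Weyl's law the product is $O(r^{ph})$. Now take $\varepsilon$ small. ∎

Put $Q_r=F_r/f_r$. Lemma 5 with $B=\nu$ gives, for every $\delta<2\nu$,
$$|Q_r-1|\le Ce^{-\delta r-c|k|}\quad\text{on }\mathcal K_r.\tag{4.4}$$

### 4.3 Counting the small eigenvalues

Put $\rho=\eta^2/r^2$. By (4.1) and (4.4), $F_r$ has winding number $q$ on $|k|=\eta/r$. Let $m'$ be the number of eigenvalues of $\Delta_r$ in $[-\rho,\rho]$. Each nonzero eigenvalue $\lambda$ gives two zeros $\pm\sqrt{-\lambda}$ of $F_r$, so Lemma 3 yields
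$$q=2m'-2m_0-\dim\mathcal L+\dim V_-.$$
By Lemma 1, $W=(\mathcal L\cap V_+)\oplus(\mathcal L^\perp\cap V_-)$. The second summand is $(\mathcal L+V_+)^\perp$, so
$$q=2\dim(\mathcal L\cap V_+)-\dim\mathcal L+\dim V_-.$$
Hence $m'=m$.

### 4.4 Proof of (1.2)

By Lemma 2, $Q_r$ is even. We may therefore regard it as a meromorphic function of $\lambda=-k^2$ on $|\lambda|\le\rho$. In the punctured disc it has no poles, and its zeros are the nonzero $\lambda_j$, with multiplicity. The ray $k\in\omega\mathbb R_{>0}$ corresponds to the cut $\lambda\in-i\mathbb R_{>0}$.

Let $\mathcal G_\rho$ come in from infinity along $\arg\lambda=3\pi/2$, run clockwise around $|\lambda|=\rho$, and leave along $\arg\lambda=-\pi/2$. For $\operatorname{Re}s<0$, the definition of $\mathcal Z$ gives
$$\mathcal Z[F_r]-\mathcal Z[f_r]=\lim_{\rho'\to0}\frac1{2\pi i}\int_{\mathcal G_{\rho'}}\lambda^{-s}\,d\log Q_r.$$
Enlarge $\rho'$ to $\rho$ and integrate by parts:
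$$\mathcal Z[F_r]-\mathcal Z[f_r]=\sum_{\lambda_j\ne0}\lambda_j^{-s}+\frac s{2\pi i}\int_{\mathcal G_\rho}\lambda^{-s-1}\log Q_r\,d\lambda.$$
The logarithm is the principal one, which is defined on $\mathcal G_\rho$ by (4.4).

The last term is $R(r,s)$. By (4.4) it is entire, and on compact sets it is bounded by a power of $r$ times $e^{-\delta r}$. Since $\delta<2\nu$ is arbitrary, the power can be dropped. Proposition 4 and meromorphic continuation now give (1.2).

### 4.5 Proof of (1.3) and (1.4)

Rescaling gives $\mathcal Z[f_r](s)=r^{2s}\mathcal Z[\varphi_{1/r}](s)$. Write $w\varphi_\epsilon'/\varphi_\epsilon=\sum_{n\ge0}d_n(\epsilon)w^n$. Then
$$\mathcal Z[\varphi_\epsilon](s)=\frac{\sin\pi s}\pi\Big(\sum_{n\ge0}d_n(\epsilon)\frac{(\omega\eta)^{n-2s}}{n-2s}+\int_{\omega\eta}^{\omega\infty}w^{-2s}\frac{\varphi_\epsilon'}{\varphi_\epsilon}\,dw\Big).$$

The series is holomorphic in $\epsilon$ by (4.1). Cauchy's estimates in $\mathcal S$ bound all derivatives of $U$ polynomially on the ray. Together with (4.2), this shows that every $\epsilon$-derivative of the integrand decays exponentially, uniformly for $\epsilon\in[0,\epsilon_0]$. Taylor's theorem in $\epsilon$ therefore applies, with remainder $O(\epsilon^N)$, locally uniformly away from the points $s=n/2$ with $n$ odd.

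The residue at such a point is a constant multiple of $d_n(\epsilon)$. By Lemma 2, the even part of $\varphi_\epsilon'/\varphi_\epsilon$ is
$$-h+\tfrac\epsilon2(\log\det U)'(\epsilon w).$$
So for odd $n$, $d_n$ is a polynomial in $\epsilon$ of degree at most $n$. The Taylor remainder thus has no poles in $\operatorname{Re}s<N/2$, and the maximum principle extends its estimate across those points. This proves (1.3).

For $\operatorname{Re}s<0$, integration by parts and (4.2) give
$$\mathcal Z[\varphi_\epsilon](s)=-\frac{2s\sin\pi s}\pi\int_0^{\omega\infty}w^{-2s-1}\sum_{n\ge1}\frac{e^{-2nw}}n\operatorname{tr}U(\epsilon w)^n\,dw.$$
The Taylor coefficient of $\epsilon^j$ is obtained by replacing the trace with $\tau_j(n)w^j$. Cauchy's estimate on $|k|=c/n$ gives $\tau_j(n)=O(n^j)$, so we may integrate term by term. This gives (1.4).

Finally, the spectrum of $U(0)$ is invariant under complex conjugation, because $U(0)^{-1}=\sigma U(0)\sigma$. The sine terms in Hurwitz's formula for $\zeta_H(2s,\beta_l)$ therefore cancel in the sum over $l$. What remains is
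$$(2\pi)^{-2s}\sum_l\zeta_H(2s,\beta_l)=\frac{\sin\pi s}\pi\,\Gamma(1-2s)\sum_{n\ge1}\tau_0(n)n^{2s-1}=c_0(s).\qquad∎$$

**Proof of Corollary D.** For $\operatorname{Re}s<0$ the last three terms of (1.2) tend to zero. If $V=0$ and all $\lambda_j$ vanish, then $f_r=1$ and (1.2) reduces to (1.1). Conversely, take $s=2$. If $V\ne0$, then $c_0(2)>0$ and $\mathcal Z[f_r](2)\sim c_0(2)(2r)^4$. Each nonzero $\lambda_j$ contributes $\lambda_j^{-2}\ge r^4/\eta^4$. Either contribution contradicts (1.1). ∎

## 5. Proof of Theorem C

Let $g^\sharp$ denote the first nonzero Laurent coefficient of $g$ at $0$. If $g\to1$ along the ray, then
$$\exp(-\mathcal Z[g]'(0))=g^\sharp.\tag{5.1}$$
To see this, write $g=g^\sharp k^ne^{\psi(k)}$ with $\psi(0)=0$, and split the integral at a small point $k_0$ of the ray. This gives $\mathcal Z[g]'(0)=n\log k_0+\psi(k_0)-\log g(k_0)$ modulo $2\pi i$.

Expanding $1-e^{-2rk}U(k)$ to first order on $W\oplus W^\perp$ shows that $f_r^\sharp=\varpi(r)$ for large $r$. Differentiating (1.2) at $s=0$, with Cauchy's estimate for $R$, proves (1.6).

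Proposition 4 and (5.1) also give the exact identity
$$\det\Delta_r=\mathsf D\,e^{-r\xi'(0)}F_r^\sharp\qquad(r>0).$$
Write $[k^n]$ for the $n$th Laurent coefficient at $0$. Integrating (4.3) over a small fixed circle gives
$$[k^n]F_r=\sum_Ie^{-2r\nu_I}\,[k^n]\Big(M_I(k)\,e^{-2r(a_I(k)-\nu_I)}\Big),\tag{5.2}$$
with absolute convergence for every $r>0$. Each Laurent coefficient on the right is a polynomial in $r$, because $M_I$ is meromorphic and $a_I-\nu_I$ vanishes at $0$.

Only finitely many $I$ have $\nu_I<B$. Computing the coefficients on $|k|=\eta/r$ and using Lemma 5, we see that the remaining terms sum to $O(e^{-\delta r})$ for every $\delta<2B$. So (5.2) is asymptotic as well as convergent.

Group the terms of (5.2) with equal exponents. If all the resulting polynomials vanish, convergence shows that $[k^n]F_r$ vanishes identically in $r$. Otherwise the first nonzero term dominates, and $[k^n]F_r\ne0$ for all large $r$.

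By (2.7), $\operatorname{ord}_0F_r$ is bounded below independently of $r$. So there is a least $n$ for which $[k^n]F_r$ is not identically zero. For large $r$ this coefficient is $F_r^\sharp$, and (5.2) gives (1.5) with explicit polynomials $p_\alpha$. ∎

This argument has two further consequences.

1. The order $\operatorname{ord}_0F_r$ is constant for large $r$. By (2.7), so is $\dim\ker\Delta_r$.
2. Comparing (1.5) with (1.6) gives $\prod_{\lambda_j\ne0}|\lambda_j|\ge e^{-Cr}$ for some $C$. Each factor is at most $1$, so for large $r$
$$\lambda_j(r)\ne0\ \Longrightarrow\ |\lambda_j(r)|\ge e^{-Cr}.\tag{5.3}$$

## 6. Proof of Theorem B

We may assume $m\ge1$.

**Step 1: an upper bound.** The space $K_+=\{u\in K:P\gamma u\in V_+\}$ has dimension $m$. By (2.5), $L_r(0)-L(0)=\gamma^*E_r\gamma$, where $E_r$ is diagonal, vanishes on $V_+$, equals $1/r$ on $V_-$, and has norm $O(e^{-2\nu r})$ on $V^\perp$. Hence $\|L_r(0)u\|\le Ce^{-2\nu r}\|u\|_{L^2(X)}$ for $u\in K_+$.

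The cylinder contributes nonnegatively to $\mathfrak q_r$. Therefore, for $\psi\in J_r(0)K_+$ and $v$ in the form domain of $\Delta_r$,
$$|\mathfrak q_r(\psi,v)|\le Ce^{-2\nu r}\|\psi\|_{L^2}\big(\mathfrak q_r(v,v)+C\|v\|_{L^2}^2\big)^{1/2}.$$
Choose $\lambda_j$ of largest modulus. Take a unit vector $\psi\in J_r(0)K_+$ orthogonal to the other $m-1$ small eigensections, and put $v=\operatorname{sgn}(\Delta_r)\psi$. Then $\mu=\||\Delta_r|^{1/2}\psi\|^2$ satisfies
$$|\lambda_j|\le\mu\le Ce^{-2\nu r}(1+\mu)^{1/2}.$$
Thus every $\lambda_j$ is $O(e^{-2\nu r})$.

**Step 2: a field of formal series.** Let $\mathbb A$ be the field of germs at $+\infty$ of complex algebraic functions of $r$. It is algebraically closed and stable under complex conjugation. By Puiseux's theorem, each nonzero element is asymptotic to $cr^p$ with $p\in\mathbb Q$.

Let $\mathbb F$ be the field of formal series $\sum b_n(r)e^{-\alpha_nr}$ with $b_n\in\mathbb A$. The exponents lie in the $\mathbb Q$-span of the $\nu_i$, and only finitely many lie below any given bound. The leading exponent is a valuation for which $\mathbb F$ is complete. The value group is divisible and the residue field is $\mathbb A$.

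For a complete field with a real valuation and residue characteristic zero, the degree of a finite extension is the product of its ramification index and its residue degree (Ostrowski; see [EP]). Here both must be $1$. So $\mathbb F$ is algebraically closed.

We say that a function has an expansion in $\mathbb F$ if, for every $B$, it differs from the sum of the terms with exponent at most $B$ by $O(e^{-Br})$. Expansions respect sums and products.

**Step 3: power sums.** By the residue theorem and integration by parts, for $n\ge1$,
$$\sum_j\lambda_j^n=\frac{(-1)^{n+1}n}{2\pi i}\oint_{|k|=\eta/r}k^{2n-1}\log Q_r\,dk.$$
Insert $Q_r=1+f_r^{-1}\sum_{\nu_I>0}M_Ie^{-2ra_I}$ into the power series of the logarithm. Given $B$, Lemma 5 and (4.4) allow us to truncate both series with error $O(e^{-Br})$. The integrand becomes a finite linear combination of terms
$$k^{2n-1}f_r(k)^{-p}\prod_{l=1}^pM_{I_l}(k)\,e^{-2ra_{I_l}(k)},\qquad \nu_{I_l}\ge\nu.$$

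By (4.1), the only pole of such a term in the disc is $k=0$. The Taylor coefficients of $f_r$ are polynomials in $r$, and $f_r=\varpi(r)k^q+\cdots$. So the residue is a rational function of $r$ times $e^{-2r\sum_l\nu_{I_l}}$. Only finitely many terms have exponent below a given bound.

Hence every power sum has an expansion in $\mathbb F$ with positive exponents. By Newton's identities, so does every non-leading coefficient of $\prod_j(\lambda-\lambda_j(r))$.

**Step 4: the roots.** Replace these coefficients by their expansions, and factor the resulting polynomial over $\mathbb F$ as $\prod_j(\lambda-\hat\lambda_j)$. The roots have only positive exponents, since the non-leading coefficients do. Order real series by the sign of the leading term of their difference for large $r$, and number the roots so that $\operatorname{Re}\hat\lambda_1\le\dots\le\operatorname{Re}\hat\lambda_m$.

Let $\hat\lambda_j^B(r)$ be the sum of the terms of $\hat\lambda_j$ with exponent at most $B$. The coefficients of $\prod_j(\lambda-\hat\lambda_j^B(r))$ and of $\prod_j(\lambda-\lambda_j(r))$ differ by $O(e^{-Br})$.

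If two monic polynomials of degree $m$ have bounded coefficients that differ by at most $\varepsilon$, their roots can be matched within $O(\varepsilon^{1/m})$. The $\lambda_j(r)$ are real, so taking real parts does not increase the matching error. Neither does sorting both lists. Therefore
$$\lambda_j(r)-\operatorname{Re}\hat\lambda_j^B(r)=O(e^{-Br/m}).$$
Since $B$ is arbitrary, $\lambda_j$ has the expansion $\operatorname{Re}\hat\lambda_j$.

If this expansion is nonzero, its leading exponent is at least $2\nu$ by Step 1. If it is zero, then $\lambda_j$ decays faster than every exponential, and (5.3) forces $\lambda_j(r)=0$ for all large $r$. The constancy of $\dim\ker\Delta_r$ was proved in Section 5. ∎

## 7. Sharpness

**The exponent $2\nu$ cannot be increased in general.** Take $X=[-1,0]\times Y$ with $\Sigma=\{0\}\times Y$, $\sigma=-1$ and $\Delta_Y>0$. Then $S=-e^{-2A}$, $f_r=1$ and $m=0$, so $R=\mathcal Z[F_r]$. By (5.1),
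$$\partial_sR(r,0)=-\sum_i\log\big(1-e^{-2(r+1)\nu_i}\big)\ge e^{-2\nu(r+1)}.$$

**Nonzero small eigenvalues do occur.** In the boundary case, let $X$ be connected, $\Delta_\infty\ge0$ and $m_0>0$. An example is a Schrödinger operator with $\Delta_\Sigma>0$ and a potential well tuned so that the ground state energy is zero. A null vector of $\Delta_r$, extended by zero, would minimize the form of $\Delta_\infty$. It would then be a solution vanishing on an open set, and so would be zero by unique continuation. Hence all $m_0$ small eigenvalues are positive, and the sum in (1.2) cannot be omitted.
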